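\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\VV{\mathbb{V}}
\newcommand\Err{\mathcal{E}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{A converse to the Hasse--Weil bound for curves in characteristic two}
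\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz--Sarnak theory produces curves of genus $g$ over $\F_q$ whose number of points is prescribed up to an error $o(\sqrt q)$. We show that in characteristic $2$ this number can be prescribed exactly. If $g\ge7$ is odd and $q$ is a large power of $2$, then every integer $N$ with $|N-q-1|\le(2g-\eps)\sqrt q$ is the number of points on a non-hyperelliptic curve of genus $g$ over $\F_q$. For even $g\ge22$ the same holds for all even $N$, and it holds for all odd $N$ with $2g-12$ in place of $2g$.
\end{abstract}
\maketitle

\section{Introduction}

The trace $q+1-\#C(\F_q)$ of a curve\footnote{Curves are assumed smooth, projective and geometrically irreducible.} $C$ of genus $g$ over $\F_q$ is an integer of absolute value at most $2g\sqrt q$. Katz and Sarnak \cite{KS} showed that, after division by $\sqrt q$, it is distributed for large $q$ like the trace of a random matrix in $\USp_{2g}$. In particular, every subinterval of $[-2g\sqrt q,2g\sqrt q]$ of length $\eps\sqrt q$ eventually contains a trace; see \cite[\S2]{BHLR22}. Their theory gives no information on whether a particular integer occurs.

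Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR23} asked what happens at the scale of single integers, and conjectured an asymptotic formula for the number of non-hyperelliptic curves with a given trace. Ballini, Lombardo and Verzobio \cite{BLV} disproved that formula and proposed a version with local factors. Over prime fields, Ma and Yap \cite{MY} proved the new conjecture, an $L^1$ statement, for principally polarized abelian varieties. They deduced it for curves of genus $2$ and, when $t$ and $-t$ are counted together, of genus $3$. The traces that occur in genus $1$ and $2$ are known exactly \cite{Wat,MN,HNR}. All these results pass through isogeny classes of abelian varieties, and so they do not reach $g\ge4$, where Jacobians are rare. At the other extreme, Anbar and Stichtenoth \cite{AS} realize any number of points over a fixed field once the genus is large enough in terms of $q$ and that number.

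In this paper we fix the genus and take up the first question that these conjectures raise: is there a curve with each trace in the interior of the Hasse--Weil interval? We prove the following in characteristic $2$.

\begin{theorem}\label{thm:main}
Fix $g\ge7$ and $\eps>0$. Let $q$ be a sufficiently large power of $2$ and let $t$ be an integer. There is a non-hyperelliptic curve of genus $g$ over $\F_q$ with exactly $q+1-t$ points in each of the following cases.
\begin{enumerate}
\item At least one of $g$ and $t$ is odd, and $|t|\le(2g-\eps)\sqrt q$.
\item Both $g$ and $t$ are even, $g\ge22$, and $|t|\le(2g-12-\eps)\sqrt q$.
\end{enumerate}
\end{theorem}

Thus in odd genus the set of point counts has no gaps, except possibly within $o(\sqrt q)$ of the endpoints. In even genus the part of the interval left undecided has length bounded independently of $g$.

Our curves are fibre products of two Artin--Schreier curves, a construction familiar from \cite{GV}. The trace of such a curve has the form
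\[
u(x)+v(y)+s(x,y),
\]
where $x$ and $y$ are the parameters of the two factors. The terms $u$ and $v$ are traces of curves of large genus, and we only know their approximate size. The term $s$ is the trace of a curve of genus $1$ or $2$. We will show that $s$ is so far from being a function of $x$ plus a function of $y$ that the equation $u+v+s=t$ can be solved \emph{whatever} the functions $u$ and $v$ are, provided that they have the right size and congruence class. In Section~\ref{sec:klein} we reduce this to an estimate for Fourier coefficients.

The next two sections supply the geometric and arithmetic input. In Section~\ref{sec:KS} we prove the Katz--Sarnak theorem that controls the size of $u$ and $v$. In Section~\ref{sec:genus2} we show that each odd trace in the interior is attained by $\gg q^{3/2}$ curves of genus $2$ and $2$-rank $1$.

The Fourier estimates are proved in the last two sections. For even $t$, in Section~\ref{sec:even}, the saving comes from the affine group of the line, which acts on cubic polynomials with orbits of dimension two. For odd $t$, in Section~\ref{sec:odd}, there is only a one-dimensional group of symmetries, and it gives a bound of exactly the size of the main term. We gain the missing factor from the Galois group of $\F_q/\F_2$ when $g$ is even, and from correlations of four Kloosterman sums when $g$ is odd.

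\section{Traces of Klein four covers}\label{sec:klein}

Let $k=\F_q$ with $q=2^n\ge8$. Put $\psi(x)=(-1)^{\Tr x}$, where $\Tr$ is the trace from $k$ to $\F_2$, and $e(\theta)=\exp(2\pi i\theta)$. The symbol $\EE$ denotes an average over a finite set, and $L^p$-norms on finite sets are defined using averages. Implied constants may depend on $g$ and $\eps$.

For $f\in k(x)$ and $P\in\PP^1(\bar k)$, let $d_P$ be the least order of pole at $P$ of a function $f+h^2+h$ with $h\in\bar k(x)$. It is zero or odd, and in the second case we call $P$ a \emph{branch point} of $f$. If $f$ has a branch point, then $y^2+y=f$ defines a curve $C_f$ of genus
\begin{equation}\label{eq:genus}
-1+\sum_{d_P>0}\frac{d_P+1}{2},
\end{equation}
and its $2$-rank is one less than the number of branch points; see \cite{PZ}. We write $t(f)$ for its trace. If all poles of $f$ are branch points, then
\begin{equation}\label{eq:trace}
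t(f)=-\sum_{x\in\PP^1(k),\ f(x)\neq\infty}\psi(f(x)).
\end{equation}
In particular, $t(f)$ is then odd if and only if the number of rational poles is even.

\begin{lemma}\label{lem:klein}
Suppose that $f_1$, $f_2$ and $f_1+f_2$ define curves of positive genera $h_1$, $h_2$ and $h_3$. Then the normalization $C$ of $C_{f_1}\times_{\PP^1}C_{f_2}$ is a curve of genus $h_1+h_2+h_3$ and trace $t(f_1)+t(f_2)+t(f_1+f_2)$. If its genus is at least $4$, it is not hyperelliptic.
\end{lemma}

\begin{proof}
The cover $C\to\PP^1$ has group $(\Z/2\Z)^2$, also over $\bar k$. Its Jacobian is isogenous over $k$ to the product of the Jacobians of the three intermediate curves \cite{KR}. If $C$ were hyperelliptic, the map $C\to\PP^1$ would not factor through the hyperelliptic map, because no intermediate curve has genus $0$. Castelnuovo's inequality would then bound the genus by $(4-1)(2-1)=3$.
\end{proof}

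We now give a criterion for the sum of three such traces to take a given value. Let $V$ be a finite $\F_2$-vector space, and let $\Gamma$ be a finite group acting linearly on $V$ on the right. Let $I$ be a finite set of integers and $(S_s)_{s\in I}$ a family of disjoint nonempty subsets of $V$. Define
\[
\omega_s=\frac{\#V}{\#S_s}\,1_{S_s},\qquad \Phi_\theta=\sum_{s\in I}e(\theta s)\,\omega_s .
\]
For a function $\Phi$ on $V$ and a character $\xi$ of $V$, put $\widehat\Phi(\xi)=\EE_w\Phi(w)\xi(w)$. For a set $\Xi$ of characters, put $\Phi^\Xi=\sum_{\xi\in\Xi}\widehat\Phi(\xi)\xi$. Then
\begin{equation}\label{eq:parseval}
\|\Phi_\theta\|_2^2=\sum_{s\in I}\frac{\#V}{\#S_s},\qquad
\int_0^1\|\Phi_\theta^\Xi\|_2^2\,d\theta=\sum_{s\in I}\|\omega_s^\Xi\|_2^2 .
\end{equation}
The quantity that we have to estimate is
\[
\Err=\int_0^1\max_O\frac{\|\Phi_\theta^O\|_2}{\sqrt{\#O}}\,d\theta,
\]
where $O$ runs over the $\Gamma$-orbits of nontrivial characters of $V$. The next lemma combines the circle method with the principle, used by Gowers for quasirandom groups \cite{Gow08}, that symmetry forces Fourier coefficients to be small.

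\begin{lemma}\label{lem:mixing}
Let $X\subseteq V\times\Gamma$ and $Y\subseteq V$ have densities $\delta_X$ and $\delta_Y$. Let $u\colon X\to\Z$ and $v\colon Y\to\Z$ be any functions, and let $t$ be an integer such that $t-u-v$ takes all its values in $I$. If $\delta_X\delta_Y>\Err$, then there are $(w_1,\gamma)\in X$, $w_2\in Y$ and $s\in I$ with
\[
(w_1+w_2)\gamma\in S_s\quad\text{and}\quad u(w_1,\gamma)+v(w_2)+s=t.
\]
\end{lemma}

\begin{proof}
Put $A_\theta=1_X\,e(\theta u)$ and $B_\theta=1_Y\,e(\theta v)$. The integral
\[
\int_0^1e(-\theta t)\,\EE_{w_1,w_2,\gamma}A_\theta(w_1,\gamma)B_\theta(w_2)\Phi_\theta\bigl((w_1+w_2)\gamma\bigr)\,d\theta
\]
counts the solutions with positive weights. Write $\xi^\gamma(w)=\xi(w\gamma^{-1})$. The inner average equals
\[
\sum_\xi\widehat B_\theta(\xi)\,\EE_\gamma\widehat A_\theta(\xi,\gamma)\,\widehat\Phi_\theta(\xi^\gamma).
\]
Each $\omega_s$ has mean $1$, so the trivial character contributes exactly $\delta_X\delta_Y$ to the integral. If $\xi$ lies in the orbit $O$, then $\EE_\gamma|\widehat\Phi_\theta(\xi^\gamma)|^2=\|\Phi^O_\theta\|_2^2/\#O$. Moreover
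\[
\sum_\xi|\widehat B_\theta(\xi)|\,\bigl(\EE_\gamma|\widehat A_\theta(\xi,\gamma)|^2\bigr)^{1/2}\le\|A_\theta\|_2\|B_\theta\|_2\le1.
\]
By the Cauchy--Schwarz inequality in $\gamma$, the nontrivial characters therefore contribute at most $\Err$ in absolute value.
\end{proof}

To keep $t-u-v$ inside $I$ we will use the following observation. Let $h_1,h_2,r$ be positive integers with sum $g_0\le g$, and suppose that $|t|\le(2g_0-\eps)\sqrt q$. Put $\eps'=\eps/(4g)$. If
\begin{equation}\label{eq:window}
\Bigl|u-\frac{h_1t}{g_0}\Bigr|\le\eps'\sqrt q\quad\text{and}\quad\Bigl|v-\frac{h_2t}{g_0}\Bigr|\le\eps'\sqrt q,
\end{equation}
then $|t-u-v|\le r|t|/g_0+2\eps'\sqrt q\le(2r-2\eps')\sqrt q$.

\section{Equidistribution in families of Artin--Schreier curves}\label{sec:KS}

We consider pairs $(W,\phi)$, formed by a plane of rational functions and a polynomial, of the following two kinds.
\begin{enumerate}
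\item[(a)] $W=\{a_1x+b/x\}$ and $\phi(z)=z$. Here $W^0$ is the open subset $a_1b\ne0$.
\item[(b)] $W=\{a_3x^3+a_1x\}$, and $\phi(z)$ is $z$, or $z^3$ with $n$ odd, or $z^4+\alpha z$ with $n$ even and $\alpha\in k$ not a cube. Here $W^0$ is the open subset $a_3\ne0$.
\end{enumerate}
In all cases $\phi$ permutes $k$. In case (b), for $w\in W^0$, the function $w\circ\phi$ has $d_\infty=3$ if $\phi(z)=z$. Otherwise it has $d_\infty=9$; for the quartic this follows from $\phi^3=z^{12}+\alpha z^9+\alpha^2z^6+\alpha^3z^3$.

We call $f\in k(z)$ \emph{admissible} if it satisfies three conditions. All its poles have odd order. It has no pole at $\infty$, nor at $0$ in case (a). Finally, it has a pole $z_0$ such that the fibre of $\phi$ through $z_0$ is unramified and contains no other pole of $f$. For admissible $f$, the curves $C_{f+w\circ\phi}$ with $w\in W^0$ all have the same genus $h\ge2$.

\begin{proposition}\label{prop:KS}
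Fix $D\ge1$ and $\eta>0$. There is a $c>0$ such that the following holds for large $q$. Let $f$ be admissible of degree at most $D$, let $\tau\in[-2h,2h]$, and let $W'$ be a coset of an additive subgroup of $W(k)$ of index at most $2$. Then at least $cq^2$ elements $w\in W'\cap W^0(k)$ satisfy
\[
|t(f+w\circ\phi)-\tau\sqrt q|\le\eta\sqrt q .
\]
\end{proposition}

\begin{proof}
The first compactly supported cohomology groups of the Artin--Schreier sheaves of the functions $f+w\circ\phi$ form a sheaf on $W^0$. It is lisse because the Swan conductors are constant \cite{Lau}, and its stalks are the first cohomology groups of our curves. After a half Tate twist we obtain a symplectic local system $\VV$ of rank $2h$ and weight $0$. We first show that its geometric monodromy group $G$ is $\Sp_{2h}$.

Let $k'$ be an extension of $k$ with $q'$ elements and additive character $\psi'$. Put
\[
B(x)=\sum_{z\in k',\ \phi(z)=x,\ f(z)\ne\infty}\psi'(f(z)),\qquad S(w)=\sum_xB(x)\psi'(w(x)),
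\]
where $x\neq0$ in case (a). For $w\in W^0(k')$, the trace of the corresponding curve is $-S(w)$. The non-diagonal components of the curve $\phi(z)=\phi(z')$ are lines, and on each of them $f(z)+f(z')$ has a pole of odd order at $z=z_0$. Weil's bound therefore gives $\sum_xB(x)^2=q'+O(\sqrt{q'})$.

If $x_1+x_2+x_3+x_4=0$, then each of the equations $\sum x_i^3=0$ and $\sum x_i^{-1}=0$ amounts to
\begin{equation}\label{eq:sidon}
(x_1+x_2)(x_1+x_3)(x_2+x_3)=0,
\end{equation}
which says that the $x_i$ are equal in pairs. Hence the mean of $S^4$ over $W(k')$ is at most $3(\sum_xB(x)^2)^2$. Let $k'$ run through extensions for which the normalized Frobenius eigenvalues on $H^4_c(W^0_{\bar k},\VV^{\otimes4})$ all tend to $1$. The trace formula and \cite{Del} show that the $G$-invariants of $\VV^{\otimes4}$ have dimension at most $3$.

Larsen's alternative \cite[Thm.~1.1.6]{Katz} states that a reductive subgroup of $\Sp_{2h}$ with this property, where $h\ge2$, is either $\Sp_{2h}$ or finite. It is also irreducible, since otherwise the dimension would be at least $4$. Suppose that $G$ is finite. Every Frobenius element normalizes $G$, so one of its powers centralizes $G$ and equals $\pm1$. All our curves would then be supersingular. But they have at least two branch points, hence positive $2$-rank. So $G=\Sp_{2h}$.

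Let $\Lambda$ be an irreducible representation of $\Sp_{2h}$ and $\mathcal L$ the Artin--Schreier sheaf of a linear form on $W$, not both trivial. Then $\Lambda(\VV)\otimes\mathcal L$ is geometrically irreducible and nontrivial, so by \cite{Del} its trace function has mean $O(q^{-1/2})$ on $W^0(k)$. The constant depends only on $\Lambda$ and $D$. Indeed, $\Lambda(\VV)$ is a summand of a tensor power of $\VV$, the data $(f,\phi,\mathcal L)$ vary in finitely many schemes of finite type over $\F_2$, and the Betti numbers are bounded by constructibility. By Weyl's criterion, the normalized traces for $w\in W'\cap W^0(k)$ become distributed like the trace on $\USp_{2h}$, uniformly in the data. This distribution has no atoms and has support $[-2h,2h]$, and the proposition follows.
\end{proof}

We will also need to know that one of these families does not concentrate along lines.

\begin{lemma}\label{lem:lines}
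Let $\eta>0$. For large $q$, and for all $a_3\in k^*$ with $O_\eta(1)$ exceptions, the function $a_1\mapsto t(a_3x^3+a_1x+1/x)$ on $k$ takes no value more than $\eta q$ times.
\end{lemma}

\begin{proof}
Take $\phi(z)=z$ and $f=1/z$ in case (b). Then $\VV$ is defined over $\F_2$ and has geometric monodromy group $\Sp_4$. Let $p\colon W^0\to\mathbb G_m$ be the coordinate $a_3$. The monodromy group $H$ of $\VV$ on the geometric generic fibre of $p$ is normal in $\Sp_4$.

If $H$ were central, then $R^2p_!(\VV\otimes\VV)$ would have generic rank $16$. On some closed fibre, the mean square of the normalized traces would then approach $16$ over suitable extension fields. By Parseval's identity this mean square is at most $1$. Hence $H=\Sp_4$.

It follows that for each nontrivial irreducible $\Lambda$ the constructible sheaf $R^2p_!\Lambda(\VV)$ has finite support. On fibres outside this support, the trace function of $\Lambda(\VV)$ has mean $O_\Lambda(q^{-1/2})$. Now cover $[-4,4]$ by finitely many intervals, each of whose indicator functions is majorized by a polynomial with mean less than $\eta/2$ on $\USp_4$. These polynomials involve only finitely many $\Lambda$, which proves the lemma.
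\end{proof}

\section{The number of curves of genus 2 and 2-rank 1 with a given trace}\label{sec:genus2}

The curves of genus $2$ and $2$-rank $1$ form a surface, so one expects about $q^{3/2}$ of them to have a given odd trace. We need a lower bound of exactly this order: the estimates of the next sections do not tolerate the loss of a factor $\log q$.

\begin{proposition}\label{prop:genus2}
Fix $\eps>0$. For large $q$ and every odd integer $s$ with $|s|\le(4-\eps)\sqrt q$, there are $\gg q^{3/2}$ isomorphism classes of curves over $k$ of genus $2$, $2$-rank $1$ and trace $s$.
\end{proposition}

We begin by choosing isogeny classes. Put $Q=2^{\lceil n/2\rceil}$. For an odd integer $j$ define
\[
P_j(T)=T^2-sT+Qj-4q,\qquad \Delta=s^2+16q-4Qj,\qquad \delta=j^2-\frac{4q}{Q^2}s^2 .
\]
Thus $\Delta$ is the discriminant of $P_j$, and $Q^2\delta=P_j(2\sqrt q)P_j(-2\sqrt q)$. The interval from $2|s|\sqrt q$ to $(s^2+16q)/4$ has length at least $\eps^2q/4$. Let $J_0$ be the set of odd $j$ for which $Qj$ lies in its middle third. Then $\#J_0\asymp\sqrt q$. For $j\in J_0$ we have $\Delta\asymp\delta\asymp q$, and the roots of $P_j$ lie in $(-2\sqrt q,2\sqrt q)$. The number $\Delta$ is odd, and $\delta$ is $5$ or $7$ modulo $8$.

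If $\Delta=y^2$, then $y\equiv\pm s\bmod 2Q$ and $y\ll\sqrt q$. This happens for $O(1)$ values of $j$, and we let $J\subseteq J_0$ be the set of the others.

Fix $j\in J$. A Weil polynomial $T^4-sT^3+aT^2-qsT+q^2$ belongs to a simple abelian surface of $2$-rank $1$ if $s$ is odd, $Q$ divides $a$, the integer $s^2-4a+8q$ is not a square, and $(a+2q)^2-4qs^2$ is not a square in $\Z_2$ \cite[Thm.~2.9]{MN}. This applies to $T^2P_j(T+q/T)$. Every simple isogeny class of surfaces of $2$-rank $1$ contains a Jacobian \cite[Thm.~1.2]{HNR}, so our class contains a principally polarized surface $(A,\lambda)$.

Let $\pi$ be the Frobenius of $A$ and put $\beta=\pi+\bar\pi$. The endomorphism algebra of $A$ is the quartic CM field $K=\Q(\pi)$, with real subfield $K^+=\Q(\beta)$. Let $\chi$ be the quadratic character of $K/K^+$. We have $K=K^+(\sqrt{\beta^2-4q})$, and the norm $Q^2\delta$ of $\beta^2-4q$ is not a square. Hence $K^+$ is the only quadratic subfield of $K$.

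Let $N_j$ be the number of curves over $k$ whose Jacobian is isogenous to $A$. The proposition will follow from two lemmas. The first uses the norm map on class groups in the way that Howe \cite{Howe} does for ordinary varieties.

\begin{lemma}\label{lem:class}
We have $N_j\gg q\,L(1,\chi)\prod_{\ell\mid\Delta\delta}(1-1/\ell)^6$.
\end{lemma}

\begin{proof}
Let $R^+=\Z[\beta]$. Let $R$ be the order of $K$ that is maximal at $2$ and agrees with $\Z[\pi,\bar\pi]$ at every odd prime $\ell$. Then $R_\ell=R\otimes\Z_\ell$ is self-dual for the form $\Tr_{K/\Q}(\iota x\bar y)$, where $\iota^{-1}=(\pi-\bar\pi)(2\beta-s)$.

For each odd $\ell$, identify $T_\ell A\otimes\Q$ with $K\otimes\Q_\ell$ as a module, in such a way that $T_\ell A=R_\ell$ for almost all $\ell$. The Weil pairing of $\lambda$ becomes $\Tr_{K/\Q}(c_\ell\iota x\bar y)$ with $c_\ell\in(K^+\otimes\Q_\ell)^*$. Together with $c_2=1$, these elements form a finite id\`ele $c$ of $K^+$. It defines a class in the narrow Picard group $\Pic^+R^+$.

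Take a class in $\Pic R$ whose norm is the class of $c$. By weak approximation it is represented by a finite id\`ele $z$ with $z_2=1$. We have $z\bar z=\nu c\epsilon$, with $\nu\in K^+$ totally positive and $\epsilon$ a unit of $R^+\otimes\widehat\Z$. In particular, $\nu$ is a unit of $\Z_2[\beta]$. The lattices $z_\ell^{-1}R_\ell$ are stable under $\pi$. They are therefore the Tate modules of a surface $A_z$ over $k$, related to $A$ by a quasi-isogeny prime to $2$. They are self-dual for $\lambda\nu$, and $\lambda\nu$ is also an isomorphism on $2$-divisible groups. Hence $\lambda\nu$ is a principal polarization of $A_z$.

The surface $A_z$ is simple and has odd $2$-rank, so it is neither a product nor a Weil restriction of elliptic curves. By Weil's theorem \cite[Thm.~1.3]{HNR} it is a Jacobian over $k$. An isomorphism $A_z\cong A_{z'}$ is given by an element of $K^*$ that is a unit at $2$ and carries one family of lattices to the other. It therefore forces $z$ and $z'$ to have the same class in $\Pic R$.

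Next we show that the norm $\Pic R\to\Pic^+R^+$ is surjective. By class field theory, it suffices that $\chi$ be nontrivial on the units of $R^+\otimes\widehat\Z$. Some odd prime $\ell$ divides $\delta$ to an odd power. The restriction of $\chi$ to $\Z_\ell^*$ is the Hilbert symbol $(\,\cdot\,,\delta)_\ell$, which is nontrivial. We conclude that
\[
N_j\ge\frac{\#\Pic R}{\#\Pic^+R^+}\ge\frac{\#\Pic R}{4\,\#\Pic R^+}.
\]

For an order $B$ of index $i$ in the ring of integers $\mathcal O$ of a field of degree $d$, one has
\[
\#\Pic B=\frac{i\,\#\Pic\mathcal O}{[\mathcal O^*:B^*]}\prod_{\ell\mid i}\vartheta_\ell,\qquad (1-1/\ell)^d\le\vartheta_\ell\le(1-1/\ell)^{-d}.
\]
The units of $K^+$ have bounded index in those of $K$, so the unit index of $R$ is at most a constant times that of $R^+$. The ratio of the class numbers of $K$ and $K^+$ is $\asymp(D_K/D_{K^+})^{1/2}L(1,\chi)$. Finally, $R^+$ has discriminant $\Delta$, and the discriminant of $R$ is at least its odd part $\Delta^2\delta$. Since $(\Delta\delta)^{1/2}\asymp q$, the lemma follows.
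\end{proof}

For an odd prime $\ell$ put
\[
a_j(\ell)=\sum_{x\in\F_\ell,\ P_j(x)=0}\Bigl(\frac{x^2-4q}{\ell}\Bigr).
\]
If $\ell\nmid\Delta\delta$, this is the $\ell$th Dirichlet coefficient of $L(\,\cdot\,,\chi)$.

\begin{lemma}\label{lem:L}
We have $\displaystyle\log L(1,\chi)=\sum_{2<\ell\le q^{1/4}}\frac{a_j(\ell)}{\ell}+O\Bigl(1+\sum_{\ell\mid\Delta\delta}\frac1\ell\Bigr)$.
\end{lemma}

\begin{proof}
We have $D_K\ll q^4$. By Stark \cite[Lems.~3 and~8]{Stark}, there is a constant $c_0>0$ such that $\zeta_K$ has at most one zero within $c_0/\log q$ of $1$, and such a zero is simple and is a zero of the zeta function of a quadratic subfield. That subfield can only be $K^+$. So the entire function $L=\zeta_K/\zeta_{K^+}$ has no zero in this disc.

For $1\le\sigma\le2$, the Hadamard product gives $(L'/L)(\sigma)=\sum_\rho\operatorname{Re}(\sigma-\rho)^{-1}+O(\log q)$, where $\rho$ runs over the nontrivial zeros. At $\sigma_1=1+1/\log q$ the left side is $O(\log q)$. Since $|1-\rho|\ge c_0/\log q$, each term of the sum is, for $1\le\sigma\le\sigma_1$, nonnegative and at most a constant times its value at $\sigma_1$. Hence $L'/L\ll\log q$ on $[1,\sigma_1]$, and $\log L(1)=\log L(\sigma_1)+O(1)$. The Dirichlet coefficients at primes are bounded by $2$, so the Euler product at $\sigma_1$ and Mertens' estimates give the result.
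\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus2}]
Only $O(1)$ primes larger than $q^{1/4}$ divide $\Delta\delta$. By the two lemmas there is a constant $C$ such that, for $j\in J$,
\[
\log\frac{N_j}{q}\ge-C+\sum_{2<\ell\le q^{1/4}}\frac{a_j(\ell)-C\cdot1_{\ell\mid\Delta\delta}}{\ell}.
\]
The $\ell$th term depends only on $j$ modulo $\ell$. Each $x\in\F_\ell$ is a root of $P_j$ for exactly one class of $j$, so
\[
\sum_{j\bmod\ell}a_j(\ell)=\sum_{x\in\F_\ell}\Bigl(\frac{x^2-4q}{\ell}\Bigr)=-1.
\]
Also, $\ell$ divides $\Delta\delta$ for at most three classes of $j$. As $J_0$ consists of $\asymp\sqrt q$ consecutive odd numbers, the $\ell$th term has mean $O(\ell^{-2}+q^{-1/2})$ on $J_0$. So the whole sum has bounded mean on $J_0$. It is always $O(\log\log q)$, so it has bounded mean on $J$ as well. The inequality of arithmetic and geometric means now gives $\sum_{j\in J}N_j\gg q\,\#J\gg q^{3/2}$.
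\end{proof}

\begin{remark}\label{rem:model}
By \eqref{eq:genus}, a curve of genus $2$ and $2$-rank $1$ has two branch points, with $d_P=3$ and $d_P=1$. Both are therefore rational. Moving them to $\infty$ and $0$ and scaling $x$, we obtain a model
\[
y^2+y=a_3x^3+a_1x+a_0+1/x,\qquad a_3\ne0,
\]
in which $a_0$ matters only through $\Tr a_0$.
\end{remark}

\section{The case of even traces: the affine group}\label{sec:even}

Let $V$ be the group of polynomials over $k$ of degree at most $3$, modulo those of the form $h^2+h$. Its $2q^2$ elements are represented by the polynomials $w=a_3x^3+a_1x+a_0$, with $a_0$ taken modulo elements of trace zero. The group $\Gamma$ of maps $\gamma(x)=bx+c$ with $b\ne0$ acts on $V$ by $w\gamma=w\circ\gamma$.

\begin{proposition}\label{prop:even}
Fix $\eps>0$, and let $I$ be the set of odd $s$ with $|s|\le(4-\eps)\sqrt q$. For large $q$ one can choose nonempty sets
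\[
S_s\subseteq\{w\in V: a_3\neq0,\ t(w+1/x)=s\}\qquad(s\in I)
\]
in such a way that $\Err\to0$ as $q\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. Let $S_s$ consist of all the elements of the displayed set for which $a_3$ is not one of the exceptions in Lemma~\ref{lem:lines}. This discards $O_\eta(q)$ elements. By Proposition~\ref{prop:genus2} and Remark~\ref{rem:model}, we have $\#V/\#S_s\ll\sqrt q$ for large $q$, with a constant independent of $\eta$. Each value of $a_3$ occurs at most $2\eta q$ times in $S_s$.

The characters of $V$ are $w\mapsto\psi(\xi_3a_3+\xi_1a_1+\xi_0a_0)$, with $\xi_3,\xi_1\in k$ and $\xi_0\in\F_2$. The element $w\gamma$ has coordinates
\[
\bigl(a_3b^3,\ \ b(a_1+a_3c^2+\sqrt{a_3c}\,),\ \ a_0+a_3c^3+a_1c\bigr).
\]
Since $\psi(x^2)=\psi(x)$, composition with $\gamma$ sends $(\xi_3,\xi_1,\xi_0)$ to
\[
\bigl(\xi_3b^3+\xi_1^2b^2c+\xi_1bc^2+\xi_0c^3,\ \ \xi_1b+\xi_0c,\ \ \xi_0\bigr).
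\]
If $\xi_0=0$ and $\xi_1\ne0$, the stabilizer is given by $b=1$ and $c\in\{0,\xi_1\}$. If $\xi_0=1$, then $\xi_3+\xi_1^3$ is multiplied by $b^3$, so the stabilizer has order at most $3$ unless $\xi_3=\xi_1^3$. Thus every nontrivial orbit has at least $q(q-1)/3$ elements, apart from those contained in
\[
\Xi_1=\{(x^3,x,1):x\in k\}\quad\text{or}\quad\Xi_2=\{(\xi_3,0,0):\xi_3\in k^*\},
\]
which have at least $(q-1)/3$ elements. By \eqref{eq:parseval} we have $\|\Phi_\theta\|_2^2\ll q$, and hence
\begin{equation}\label{eq:Eeven}
\Err\ll q^{-1/2}+\sum_{i=1}^2\Bigl(\frac1q\sum_{s\in I}\|\omega_s^{\Xi_i}\|_2^2\Bigr)^{1/2}.
\end{equation}

For $\Xi_1$ we use the classical $L^4$ argument of Zygmund \cite{Zyg}. By \eqref{eq:sidon}, four characters in $\Xi_1$ have trivial product only if they are equal in pairs. So every linear combination $F$ of them satisfies $\|F\|_4^4\le3\|F\|_2^4$. Taking $F=\omega_s^{\Xi_1}$ and using $\|F\|_2^2=\EE\,\omega_sF\le\|\omega_s\|_{4/3}\|F\|_4$, we obtain
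\[
\|\omega_s^{\Xi_1}\|_2\ll\|\omega_s\|_{4/3}=(\#V/\#S_s)^{1/4}\ll q^{1/8}.
\]

For $\Xi_2$, let $\bar\omega_s$ be the average of $\omega_s$ along the fibres of $a_3$. It is nonnegative, has mean $1$, and is at most $\eta\,\#V/\#S_s$. Therefore
\[
\|\omega_s^{\Xi_2}\|_2^2\le\|\bar\omega_s\|_2^2\ll\eta\sqrt q .
\]
Since $\#I\ll\sqrt q$, the bound \eqref{eq:Eeven} becomes $\Err\ll q^{-1/8}+\eta^{1/2}$. It remains to let $\eta$ tend to $0$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even $t$]
Let $(W,\phi)$ be of kind (b), and regard $W(k)$ as a subgroup of index $2$ in $V$. We choose $\phi$ and a positive odd integer $m$ as in the following table.
\begin{center}
\begin{tabular}{llccccc}
\toprule
 & $\phi(z)$ & $m$ & $h_1$ & $h_2$ & $h_3$ & $g_0$\\
\midrule
$g$ odd & $z$ & $g-6$ & $(m+5)/2$ & $(m+3)/2$ & $2$ & $g$\\
$g$ even, $n$ odd & $z^3$ & $g-19$ & $(m+15)/2$ & $(m+9)/2$ & $7$ & $g-5$\\
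$g$ even, $n$ even & $z^4+\alpha z$ & $g-21$ & $(m+17)/2$ & $(m+9)/2$ & $8$ & $g-6$\\
\bottomrule
\end{tabular}
\end{center}
In each row $h_1+h_2+h_3=g$ and $h_1+h_2+2=g_0$, and our hypothesis gives $|t|\le(2g_0-\eps)\sqrt q$.

For $w_1,w_2\in W^0(k)$ and $\gamma(x)=bx+c$ with $c\notin\{0,\phi(1)\}$, define
\[
f_1=\frac1{(z+1)^m}+\frac{b}{\phi(z)-c}+w_1\circ\phi,\qquad f_2=\frac1{(z+1)^m}+w_2\circ\phi .
\]
By \eqref{eq:genus}, these functions define curves of genera $h_1$ and $h_2$. Put $u(w_1,\gamma)=t(f_1)$ and $v(w_2)=t(f_2)$. As $\phi$ permutes $k$, the function $f_1$ has three rational poles and $f_2$ has two. So $u$ is even and $v$ is odd.

Let $X$ and $Y$ be the sets of these parameters for which $u$ and $v$, respectively, satisfy \eqref{eq:window}. The functions $(z+1)^{-m}$ and $(z+1)^{-m}+b/(\phi-c)$ are admissible, with $z_0=1$. By Proposition~\ref{prop:KS}, the densities of $X$ and $Y$ are bounded below independently of $q$. On $X\times Y$, the integer $t-u-v$ is odd and has absolute value at most $(4-2\eps')\sqrt q$.

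Apply Proposition~\ref{prop:even} with $2\eps'$ in place of $\eps$, and then Lemma~\ref{lem:mixing}. For large $q$ we obtain parameters such that $w=w_1+w_2$ has degree $3$ and
\[
t(f_1)+t(f_2)+t(w\circ\gamma+1/x)=t .
\]
Now $f_1+f_2=(w+b/(x-c))\circ\phi$, and this function defines a curve of genus $h_3$. Since $\phi$ and $\gamma$ permute $k$, formula \eqref{eq:trace} gives
\[
t(f_1+f_2)=t\bigl(w+b/(x-c)\bigr)=t(w\circ\gamma+1/x).
\]
The curve of Lemma~\ref{lem:klein} has genus $g$ and trace $t$, and it is not hyperelliptic.
\end{proof}

\section{The case of odd traces: conjugation and Kloosterman sums}\label{sec:odd}

In this section $\Gamma$ is trivial, so that $\Err=\int_0^1\max_{\xi}|\widehat\Phi_\theta(\xi)|\,d\theta$, the maximum being over nontrivial characters. For $r\in\{1,2\}$ we take
\[
V=\{a_1x+b/x\}\quad(r=1),\qquad V=\{a_3x^3+a_1x+b/x\}\quad(r=2),
\]
with coefficients in $k$. Let $V^*$ be the set of elements all of whose coefficients are nonzero. For $w\in V^*$ the curve $C_w$ has genus $r$.

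For any function $F$ from a finite set $T$ to $k$ we have
\begin{equation}\label{eq:mod4}
\sum_{x\in T}\psi(F(x))\equiv\#T+2\Tr\Bigl(\sum_{x\in T}F(x)\Bigr)\pmod4 .
\end{equation}
Since $\sum_{x\in k^*}w(x)=0$, it follows that $t(w)\equiv1\bmod4$ for $w\in V^*$.

\begin{proposition}\label{prop:odd}
Fix $\eps>0$ and $r\in\{1,2\}$. Let $I$ be the set of $s\equiv1\bmod4$ with $|s|\le(2r-\eps)\sqrt q$, and put $S_s=\{w\in V^*:t(w)=s\}$. Then these sets are nonempty for large $q$, and $\Err\to0$ as $q\to\infty$.
\end{proposition}

For $r=1$ the proof rests on a lemma about the Kloosterman sums $\Kl(c)=\sum_{x\in k^*}\psi(x+c/x)$. Estimates of this kind are well known \cite{FKM}, and we include a direct proof in characteristic $2$. Put $K_\lambda(c)=\Kl(\lambda c)/\sqrt q$, so that $|K_\lambda|\le2$.

\begin{lemma}\label{lem:kloosterman}
If $\lambda_1,\dots,\lambda_4\in k^*$ are distinct, then $\EE_{c\in k^*}\prod_iK_{\lambda_i}(c)\ll q^{-1/2}$.
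\end{lemma}

\begin{proof}
Let $U$ be the complement of the four lines $x_i=0$ in the projective plane $x_1+x_2+x_3+x_4=0$. Let $Z$ be the cubic $\sum_i\lambda_i\prod_{j\neq i}x_j=0$ in this plane. Write $\Kl(\lambda_ic)=\sum_{x_i}\psi(cx_i+\lambda_i/x_i)$, and sum first over $c$ and then over scalar multiples of $(x_i)$. This gives
\[
\sum_{c\in k}\prod_i\Kl(\lambda_ic)=q\bigl(q\,\#(Z\cap U)(k)-\#U(k)\bigr).
\]
If $Z$ is geometrically irreducible, the right side is $O(q^{5/2})$, as required.

Otherwise $Z$ contains a line, which is not one of the lines $x_i=0$. On it we have $\sum\lambda_i/x_i=0$, so each of the linear forms $x_i$ is proportional to another one. They are not all proportional, so after renumbering $x_2=\kappa x_1$ and $x_4=\kappa'x_3$, with $x_1$ and $x_3$ independent. The equation $\sum x_i=0$ forces $\kappa=\kappa'=1$, and then $\lambda_1=\lambda_2$, a contradiction.
\end{proof}

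\begin{proof}[Proof of Proposition~\ref{prop:odd}]
We first bound the sets $S_s$ from below. Suppose that $r=2$. A curve as in Remark~\ref{rem:model} has trace $1$ modulo $4$ only if $\Tr a_0=0$. So Proposition~\ref{prop:genus2} gives $\gg q^{3/2}$ elements of $V$ with $b=1$, $a_3\ne0$ and trace $s$, and at most $q$ of them have $a_1=0$. Scaling $x$, we find that $\#S_s\gg q^{5/2}$.

Suppose that $r=1$. Then $t(a_1x+b/x)=-\Kl(a_1b)$. By Lachaud and Wolfmann \cite{LW}, the number $H_s$ of $c\in k^*$ with $-\Kl(c)=s$ is the Kronecker class number of $s^2-4q$. Siegel's theorem gives $H_s\gg q^{1/2-1/24}$.

In both cases $S_s$ is stable under the substitutions $x\mapsto\mu x$ with $\mu\in k^*$. If $\xi$ is nontrivial and $w\in V^*$, then $\xi(w(\mu x))$ is $\psi$ of a nonzero Laurent polynomial in $\mu$ with exponents in $\{3,1,-1\}$. Weil's bound, applied on each orbit, gives $\widehat\omega_s(\xi)\ll q^{-1/2}$. Hence
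\begin{equation}\label{eq:single}
\int_0^1|\widehat\Phi_\theta(\xi)|^2\,d\theta\ll q^{-1/2}
\end{equation}
for each fixed nontrivial $\xi$. The difficulty is that the character at which the maximum is attained may vary with $\theta$.

\emph{The case $r=2$.} Write characters as triples $(\xi_3,\xi_1,\xi_{-1})\in k^3$. The sets $S_s$ are also stable under squaring the coefficients. So $\widehat\Phi_\theta$ is invariant both under $k^*$ and under squaring the coordinates. Every nontrivial $k^*$-orbit has at least $(q-1)/3$ elements.

Fix an integer $D$, and call a $k^*$-orbit \emph{special} if it has fewer than $D$ conjugates under squaring. There are $O_D(1)$ special orbits. Indeed, an orbit with $\xi_1\ne0$ contains a unique point with $\xi_1=1$, and if the orbit is special then the coordinates of this point have degree less than $D$ over $\F_2$. The same argument applies when $\xi_{-1}\ne0$, and at most three nontrivial orbits remain. By \eqref{eq:single}, the special orbits contribute $O_D(q^{-1/4})$ to $\Err$. For any other nontrivial $\xi$, Parseval's identity and \eqref{eq:parseval} give
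\[
|\widehat\Phi_\theta(\xi)|^2\le\frac{3\|\Phi_\theta\|_2^2}{D(q-1)}\ll\frac1D .
\]
Thus $\limsup\Err\ll D^{-1/2}$ for every $D$.

\emph{The case $r=1$.} Put $s(c)=-\Kl(c)$. Put $\rho(c)=\sqrt q/H_{s(c)}$ if $s(c)\in I$, and $\rho(c)=0$ otherwise, so that $\rho\ll q^{1/24}$. For a nontrivial character $\xi=(\xi_1,\xi_{-1})$, summing over the hyperbolas $a_1b=c$ gives
\[
\widehat\Phi_\theta(\xi)=\EE_{c\in k^*}\rho(c)\,e(\theta s(c))\,K_\lambda(c),\qquad\lambda=\xi_1\xi_{-1}.
\]
Choose measurably a value $\lambda(\theta)$ at which this expression has largest modulus, and a number $\zeta(\theta)$ of modulus $1$ whose product with it is nonnegative.

Call $\lambda$ \emph{frequent} if $\lambda=0$, or if $\lambda(\theta)=\lambda$ on a set of measure at least $q^{-1/3}$. There are at most $q^{1/3}+1$ frequent values. By \eqref{eq:single} and the Cauchy--Schwarz inequality, the $\theta$ for which $\lambda(\theta)$ is frequent contribute $O(q^{1/6-1/4})$ to $\Err$.

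Let $\Theta$ be the set of the other $\theta$. To treat them we pass to additive quadruples of frequencies, as in \cite{Gow98}. Put
\[
G_c(\theta)=1_\Theta(\theta)\,\zeta(\theta)\,K_{\lambda(\theta)}(c),\qquad F_c(s)=\int_0^1G_c(\theta)e(\theta s)\,d\theta .
\]
The contribution of $\Theta$ to $\Err$ is
\begin{equation}\label{eq:holder}
\EE_c\,\rho(c)F_c(s(c))\ll q^{1/24}\Bigl(\EE_c\sum_{s\in\Z}|F_c(s)|^4\Bigr)^{1/4}.
\end{equation}
With $\theta_4=\theta_1+\theta_2-\theta_3$ modulo $1$, Parseval's identity gives
\[
\EE_c\sum_{s\in\Z}|F_c(s)|^4=\iiint\EE_c\,G_c(\theta_1)G_c(\theta_2)\overline{G_c(\theta_3)G_c(\theta_4)}\;d\theta_1\,d\theta_2\,d\theta_3 .
\]
The integrand is bounded, and it vanishes unless all $\theta_i$ lie in $\Theta$. Any two of the $\theta_i$ are independent and uniformly distributed. So the set on which they all lie in $\Theta$ and two of the $\lambda(\theta_i)$ coincide has measure at most $6q^{-1/3}$. Off this set the integrand is $O(q^{-1/2})$ by Lemma~\ref{lem:kloosterman}. Thus \eqref{eq:holder} is $O(q^{1/24-1/12})$, and $\Err\ll q^{-1/24}$.
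\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $t$]
If $g$ is odd, take $r=1$ and $m=g-4$. If $g$ is even, take $r=2$ and $m=g-7$. Then $m$ is positive and odd. Put $f=(x+1)^{-m}$. For $w\in V^*$, the curve $C_{f+w}$ has genus $h=(g-r)/2$.

The sum of $w(x)$ over $x\in k\smallsetminus\{0,1\}$ is $w(1)$. By \eqref{eq:mod4}, there is therefore an even integer $t_0$, independent of $w$, such that
\[
t(f+w)\equiv t_0+2\Tr w(1)\pmod4 .
\]
Put $u(w)=v(w)=t(f+w)$, and consider the $w\in V^*$ that satisfy \eqref{eq:window} with $h_1=h_2=h$ and $g_0=g$. Let $X$ consist of those with $u(w)\equiv0\bmod4$, and $Y$ of those with $v(w)\equiv t-1\bmod4$. Each congruence prescribes $\Tr w(1)$. So the densities of $X$ and $Y$ are bounded below by Proposition~\ref{prop:KS}. For $r=1$ we apply its case (a) to $f$. For $r=2$ we apply its case (b) to each function $f+b/x$ with $b\neq0$, and discard the $O(q^2)$ elements with $a_1=0$.

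On $X\times Y$, the integer $t-u-v$ is $1$ modulo $4$ and has absolute value at most $(2r-2\eps')\sqrt q$. For large $q$, Proposition~\ref{prop:odd} and Lemma~\ref{lem:mixing} give $w_1\in X$ and $w_2\in Y$ with $w_1+w_2\in V^*$ and
\[
t(f+w_1)+t(f+w_2)+t(w_1+w_2)=t .
\]
Lemma~\ref{lem:klein}, applied to $f+w_1$ and $f+w_2$, yields a non-hyperelliptic curve of genus $2h+r=g$ and trace $t$.
\end{proof}

\begin{remark}
The theorem leaves several things open. When $g$ and $t$ are both even, composing with $\phi$ corrects the parity of the genus, but it adds to the Jacobian a factor of dimension $5$ or $6$ and trace zero. This is the source of the number $12$. Odd characteristic needs another idea, because there a Klein four group acts with cyclic stabilizers, so that every curve of the shape used here has an even number of points. Finally, our curves lie on proper subvarieties of the moduli space, so the argument does not give the asymptotic formula conjectured in \cite{BLV}.
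\end{remark}

We expect the restrictions on the genus and the characteristic to be unnecessary.

\begin{conjecture}
Let $g\ge3$ and $\eps>0$. For every sufficiently large prime power $q$, every integer $t$ with $|t|\le(2g-\eps)\sqrt q$ is the trace of a non-hyperelliptic curve of genus $g$ over $\F_q$.
\end{conjecture}

\end{document}
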